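\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\trace}{trace}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\mathbf d}

\title{Transverse Quiver Grassmannians and the Monodromy of a Tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont showed that the Chebyshev basis $\mathcal B(Q)$ of the cluster algebra of an affine quiver $Q$ is computed by Euler characteristics of transverse quiver Grassmannians. We give a short proof, uniform in the type, the orientation and the tube. It uses neither the difference property nor a cluster multiplication theorem.

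Each tube defines a periodic three-term recurrence, and the transverse Grassmannians are counted by traces of powers of its $2\times 2$ monodromy matrix. A chain of preprojective modules solves the same recurrence, which forces these traces to be the same for all tubes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem about the cluster algebras of Fomin and Zelevinsky \cite{FZ} is to construct bases containing the cluster monomials. For affine quivers with two or three vertices, Sherman--Zelevinsky \cite{SZ} and Cerulli Irelli \cite{Cer} found bases built from the normalized Chebyshev polynomials of the first kind $F_l$. Their construction makes sense for every affine quiver $Q$. Let $\CC_Q$ be the cluster category, $X_?$ the Caldero--Chapoton map, and $X_\delta$ its value on a quasi-simple module in a homogeneous tube. With $\mathcal M(Q)$ the set of cluster monomials, the basis is
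\[
\mathcal B(Q)=\mathcal M(Q)\sqcup\{F_l(X_\delta)X_R \mid l\geq 1,\ R \text{ a rigid regular module, possibly }0\}.
\]

Dupont \cite{Du3} gave this set a geometric meaning. He attached to an indecomposable module $M$ an open subset $\Tr(M)$ of its quiver Grassmannian, and defined a character $\theta_{\Tr}$ by integrating over this subset only. His main result says that $\theta_{\Tr}(M)$ is the element $\mathfrak b_{\ddim M}$ of $\mathcal B(Q)$, whichever tube $M$ may lie in, and that all of $\mathcal B(Q)$ is obtained from $\theta_{\Tr}$. These are Theorems \ref{thm:main} and \ref{thm:basis} below, and our purpose is to prove them simply.

The proof in \cite{Du3} has two layers. It takes as input the case $\ddim M=\delta$, which is the \emph{difference property} of \cite{Du1} and \cite[\S 8]{DXX}. It then reaches the other roots by a long computation with the multiplication formulas of \cite{Du2}. The second layer has since been understood in terms of periodic friezes, whose growth coefficients obey the Chebyshev recursion \cite{BFPT}. The first layer compares different tubes, and two recent papers return to it. Baur, Felikson, Prasad, Tumarkin and Y\i ld\i r\i m \cite{BFPTY} argue type by type with surfaces and cluster modular groups, and give a second argument based on \cite[\S 8]{DXX}. Plamondon and Stella \cite{PS} use identities of Reading and Stella for theta functions.

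We obtain both layers from one recurrence, using only textbook facts on affine quivers. Adding the quasi-simple modules of a tube one at a time changes the generating polynomial of a quiver Grassmannian by a periodic three-term recurrence. Let $T$ be its monodromy matrix. If we start from the zero module, we climb a ray of the tube, and one determinant identity expresses $\Tr(M)$ through $\trace(T^l)$. If we start from a projective module of defect $-1$, we stay among preprojective modules. After one or two full turns we reach a module which does not depend on the tube, so $\trace(T)$ does not depend on it either. The argument takes place before specializing to cluster variables, and so it determines each Euler characteristic $\chi(\Tr_{\e}(M))$ separately.

Several ingredients have antecedents. Lemma \ref{lem:step}, which we prove in full, is a special case of the formula for generating extensions in \cite{CEFR}. Its method is due to Caldero and Chapoton \cite{CC}, and is applied to type $\tilde{\mathbb D}$ in \cite{LW}. Extensions of a quasi-simple module by a projective module of defect $-1$ appear in \cite{DXX}. Keller and Scherotzke \cite{KS} derived linear recurrences with coefficient $X_\delta$ from homogeneous tubes and preprojective modules of defect $-1$. Monodromy matrices and the Cayley--Hamilton theorem are applied to affine cluster variables in \cite{FH,Pal}, and identity \eqref{eq:trace} is a form of the recursion along the diagonals of a frieze in \cite{BFPT}. The simplification comes from running the preprojective chain around an \emph{arbitrary} tube, which makes the difference property a consequence of the recurrence.

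Section \ref{sec:background} fixes notation. Section \ref{sec:monodromy} establishes the recurrence and computes the trace of its monodromy. Dupont's theorems are deduced in Section \ref{sec:geom}, and Section \ref{sec:examples} treats two small quivers.

\section{Background and notation}\label{sec:background}

Throughout, $Q$ is an acyclic quiver of affine type with vertex set $Q_0$ and minimal positive imaginary root $\delta$. Modules are finite dimensional $\mathbb CQ$-modules. We write $S_i$ and $P_i$ for the simple and the indecomposable projective module at $i$, and $\langle-,-\rangle$ for the Euler form.

\subsection{Representations of affine quivers}
We use the following standard facts \cite{CB,Ri}.

\begin{enumerate}
\item[(R1)] The algebra $\mathbb CQ$ is hereditary. Hence $\Ext^1(X,Y)\to\Ext^1(X',Y')$ is onto for every submodule $X'$ of $X$ and every quotient $Y'$ of $Y$. The Auslander--Reiten translation $\tau$ is left exact, and $\Ext^1(X,Y)\simeq D\Hom(Y,\tau X)$.

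\item[(R2)] The \emph{defect} of $X$ is $\partial_X=\langle\delta,X\rangle=-\langle X,\delta\rangle$. It is negative, zero or positive on an indecomposable module which is preprojective, regular or preinjective respectively. Submodules of preprojective modules and proper submodules of quasi-simple modules are preprojective. We have $\Ext^1(X,Y)=0$ for $X$ preprojective and $Y$ regular. Non-regular indecomposable modules are rigid and are determined by their dimension vectors.

\item[(R3)] The regular modules form an abelian subcategory. It decomposes into tubes, with no morphisms or extensions between different tubes, and some tubes are homogeneous (of rank $1$). In a tube of rank $p$ we number the quasi-simple modules $R_i$, $i\in\Z/p\Z$, so that $\tau R_i\simeq R_{i-1}$. Their dimension vectors add up to $\delta$, and their endomorphisms are scalars. The indecomposable module $R_i^{(n)}$ with quasi-socle $R_i$ and quasi-length $n\ge1$ is rigid if and only if $n<p$. Its regular submodules form a chain
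\[
0=R_i^{(0)}\subset R_i^{(1)}\subset\dots\subset R_i^{(n)},\qquad R_i^{(n)}/R_i^{(a)}\simeq R_{i+a}^{(n-a)}.
\]
\end{enumerate}

\subsection{Grassmannians and characters}
Let $\Gr(M)=\bigsqcup_{\e}\Gr_{\e}(M)$ be the variety of submodules of $M$, split according to dimension vectors. For a constructible subset $Z\subset\Gr(M)$ put
\[
[Z]=\sum_{\e}\chi\bigl(Z\cap\Gr_{\e}(M)\bigr)\,\y^{\e}\ \in\ \Z[y_i\mid i\in Q_0],
\qquad G_M=[\Gr(M)].
\]
The Euler characteristic $\chi$ is additive, and it is preserved by surjective morphisms whose fibres are affine spaces. The polynomial $G_M$ is usually called the $F$-polynomial of $M$. Its constant term is $1$.

Let $M$ be indecomposable. If $M$ is rigid, its \emph{transverse quiver Grassmannian} is $\Tr(M)=\Gr(M)$. Otherwise $M=R_0^{(lp+k)}$ in a tube of rank $p$, with $l\geq1$ and $0\leq k<p$, and
\[
\Tr(M)=\Gr(M)\setminus\{N\mid R_0^{(k+1)}\subset N\subset R_0^{(lp-1)}\}.
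\]
This is the definition of \cite{Du3}; see \cite{CDE} for a homological description. We write $\Tr_{\e}(M)=\Tr(M)\cap\Gr_{\e}(M)$.

Let $(u_i)_{i\in Q_0}$ be the initial cluster. Define monomials $\mu(\dd)$ and a ring homomorphism $\phi$ by
\[
\mu(\dd)=\prod_i u_i^{-\langle S_i,\dd\rangle},\qquad
\phi(\y^{\e})=\prod_i u_i^{\langle S_i,\e\rangle-\langle\e,S_i\rangle}.
\]
Since $\mu(\dd)\phi(\y^{\e})=\prod_i u_i^{-\langle\e,S_i\rangle-\langle S_i,\dd-\e\rangle}$, the characters of \cite{CC} and \cite{Du3} are given on an indecomposable module by
\[
X_M=\mu(\ddim M)\,\phi(G_M),\qquad \theta_{\Tr}(M)=\mu(\ddim M)\,\phi\bigl([\Tr(M)]\bigr).
\]
Both send $P_i[1]$ to $u_i$ and direct sums to products. They therefore agree on the rigid objects of $\CC_Q$.

\subsection{The set $\mathcal B(Q)$}
The polynomials $F_l$ are given by $F_0=2$, $F_1=x$ and $F_{l+1}=xF_l-F_{l-1}$. By the Cayley--Hamilton theorem, a $2\times2$ matrix $S$ of determinant $1$ satisfies
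\begin{equation}\label{eq:cheb}
\trace(S^l)=F_l(\trace S).
\end{equation}
In \cite{Du3} the elements of $\mathcal B(Q)$ are labelled by denominator vectors. The labels that concern us are
\[
\mathfrak b_{\ddim R}=X_R\quad(R\text{ a rigid module}),\qquad
\mathfrak b_{l\delta+\ddim R}=F_l(X_\delta)X_R\quad(R\text{ rigid regular},\ l\geq1).
\]

Two facts about $\CC_Q$ are needed, and only for Theorem \ref{thm:basis}. First, $\mathcal M(Q)$ is the set of the $X_R$ with $R$ rigid in $\CC_Q$ \cite{CK}. Second, the indecomposable objects of $\CC_Q$ are the indecomposable modules and the $P_i[1]$, the vanishing of $\Ext^1_{\CC_Q}$ is symmetric, and for modules $X,Y$ we have \cite{BMRRT}
\[
\Ext^1_{\CC_Q}(X,Y)\simeq\Ext^1(X,Y)\oplus D\Ext^1(Y,X),\qquad
\Ext^1_{\CC_Q}(P_i[1],X)\simeq\Hom(P_i,X).
\]

\section{The monodromy of a tube}\label{sec:monodromy}

\subsection{A three-term recurrence}
The following lemma contains all the geometry that we need.

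\begin{lem}\label{lem:step}
Let $E$ be quasi-simple and let $A'\subset A\subset B$ be modules with $B$ indecomposable, $B/A\simeq E$, $A/A'\simeq\tau E$ and $\dim\Hom(A,\tau E)=1$. Then
\[
G_B=G_E\,G_A-\y^{\ddim E}\,G_{A'}.
\]
\end{lem}

\begin{proof}
By (R1), $\Ext^1(E,A)$ is a line, spanned by the class $\xi$ of $B$. Send a submodule $L\subset B$ to the pair $(U,N)\in\Gr(A)\times\Gr(E)$, where $U=L\cap A$ and $N$ is the image of $L$ in $E$. Then $\ddim L=\ddim U+\ddim N$, and the map is a morphism on each stratum where $\ddim U$ and $\ddim N$ are fixed.

The fibre over $(U,N)$ is the set of splittings of the extension of $N$ by $A/U$ induced by $\xi$. It is thus empty or an affine space. By (R1) the class of this extension spans $\Ext^1(N,A/U)$. So the fibre is empty exactly when
\[
\Hom(A/U,\tau N)\neq0.
\]
As $\tau N\subset\tau E$, this space consists of the maps $A\to\tau E$ which vanish on $U$ and take values in $\tau N$. Every non-zero map $A\to\tau E$ is onto with kernel $A'$. Hence the fibre is empty exactly when $U\subset A'$ and $\tau N=\tau E$. The last condition means $N=E$, because a proper submodule $N$ is preprojective, and then so is $\tau N$. The pairs that are missed therefore contribute $\y^{\ddim E}G_{A'}$ to $G_AG_E$, and the other pairs contribute $G_B$.
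\end{proof}

Fix a tube of rank $p\geq1$ with quasi-simple modules $R_n$. Put $g_n=G_{R_n}$ and $q_n=\y^{\ddim R_n}$, and consider the $p$-periodic recurrence
\begin{equation}\label{eq:rec}
z_{n+1}=g_nz_n-q_nz_{n-1}.
\end{equation}
Let $(v_n)_{n\geq-1}$ be its solution in column vectors with $v_{-1}=\binom10$ and $v_0=\binom01$. The \emph{monodromy} of the tube is the matrix $T$ with columns $v_{p-1},v_p$. We have
\begin{equation}\label{eq:shift}
Tv_n=v_{n+p}\qquad(n\geq-1),
\end{equation}
since both sides solve \eqref{eq:rec} and they agree for $n=-1,0$. The recurrence also gives $\det(v_n,v_{n+1})=q_n\det(v_{n-1},v_n)$, so that
\begin{equation}\label{eq:det}
\det(v_{a-1},v_a)=\y^{\ddim R_0^{(a)}}\quad(a\geq0),\qquad \det T=\y^\delta.
\end{equation}

\subsection{Regular solutions}
For $a,b\geq0$ let $I(a,b)$ be the set of submodules $N$ with $R_0^{(a)}\subset N\subset R_0^{(b)}$.

\begin{lem}\label{lem:interval}
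If $b\geq a-1$, then $[I(a,b)]=\det(v_{a-1},v_b)$.
\end{lem}

\begin{proof}
Put $z_{a-1}=0$ and $z_n=G_{R_a^{(n-a)}}$ for $n\geq a$. Dividing by $R_0^{(a)}$ shows that $[I(a,b)]=\y^{\ddim R_0^{(a)}}z_b$. By \eqref{eq:det}, this equals $\det(v_{a-1},v_n)$ if we take $b=n\in\{a-1,a\}$. It remains to check \eqref{eq:rec} for $n\geq a$.

For $n=a$ it reads $G_{R_a}=g_a$. For $n>a$ it is Lemma \ref{lem:step} for
\[
R_a^{(n-a-1)}\subset R_a^{(n-a)}\subset R_a^{(n-a+1)}.
\]
Indeed, the two quotients are $R_{n-1}=\tau R_n$ and $R_n$, and $\Hom(R_a^{(n-a)},R_{n-1})$ is a line because $R_a^{(n-a)}$ has a unique maximal regular submodule.
\end{proof}

\subsection{A preprojective solution}
Choose a vertex $j$ with $\delta_j=1$, the same for all tubes.

\begin{lem}\label{lem:chain}
For some $s\geq0$ there is a chain $P_j=A_s\subset A_{s+1}\subset\cdots$ of indecomposable preprojective modules such that $A_{n+1}/A_n\simeq R_n$ and $\dim\Hom(A_n,R_{n-1})=1$ for all $n\geq s$.
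\end{lem}

\begin{proof}
By (R2) and (R3), a preprojective module $A$ of defect $-1$ is indecomposable and satisfies
\[
\sum_{i\in\Z/p\Z}\dim\Hom(A,R_i)=\langle A,\delta\rangle=1.
\]
So it suffices to construct preprojective modules $A_n$ of defect $-1$, with the stated quotients, such that $\Hom(A_n,R_{n-1})\neq0$. The module $P_j$ has defect $-\delta_j=-1$, and the displayed formula provides $s$.

Given $A_n$, there is by (R1) a non-split sequence $0\to A_n\to A_{n+1}\to R_n\to0$. Its middle term has defect $-1$ and maps onto $R_n$. Suppose that it has an indecomposable summand $Z$ with $\partial_Z\geq0$. Both $Z\cap A_n$ and the image of $Z$ in $R_n$ have defect $\leq0$ by (R2), so both have defect $0$. By (R2) again, $Z\cap A_n=0$ and $Z$ maps onto $R_n$. This splits the sequence, a contradiction. Hence $A_{n+1}$ is preprojective.
\end{proof}

\begin{prop}\label{prop:trace}
The polynomial $\trace T$ is the same for all tubes. It equals $G_E$ for every quasi-simple module $E$ in a homogeneous tube.
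\end{prop}

\begin{proof}
By Lemmas \ref{lem:step} and \ref{lem:chain}, the polynomials $G_{A_n}$ satisfy \eqref{eq:rec} for $n>s$. By \eqref{eq:det}, $v_s$ and $v_{s+1}$ form a basis of $\mathbb Q(\y)^2$. So there is a linear form sending $v_n$ to $G_{A_n}$ for $n=s,s+1$, and hence for all $n\geq s$. Apply it to the Cayley--Hamilton relation $\trace(T)\,Tv_s=T^2v_s+\y^\delta v_s$. Using \eqref{eq:shift} we find
\[
\trace T=\frac{G_{A_{s+2p}}+\y^\delta\,G_{P_j}}{G_{A_{s+p}}}.
\]
The modules $A_{s+p}$ and $A_{s+2p}$ are the indecomposable preprojective modules of dimension vectors $\ddim P_j+\delta$ and $\ddim P_j+2\delta$. The right-hand side is therefore independent of the tube. When $p=1$ we have $T=\left(\begin{smallmatrix}0&-q_0\\1&g_0\end{smallmatrix}\right)$, whose trace is $g_0=G_{R_0}$.
\end{proof}

In particular, we have reproved that $X_\delta$ is well defined.

\section{The geometric realization of $\mathcal B(Q)$}\label{sec:geom}

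\subsection{Indecomposable modules}

\begin{theorem}[{\cite[Theorem 5.1]{Du3}}]\label{thm:main}
Every indecomposable module $M$ satisfies $\theta_{\Tr}(M)=\mathfrak b_{\ddim M}$. More precisely, if $M=R_0^{(lp+k)}$ with $l\geq1$ and $0\leq k<p$, then
\[
[\Tr(M)]=\trace(T^l)\,G_{R_0^{(k)}}\qquad\text{and}\qquad
\theta_{\Tr}(M)=F_l(X_\delta)\,X_{R_0^{(k)}}.
\]
\end{theorem}

\begin{proof}
If $M$ is rigid, then $\theta_{\Tr}(M)=X_M=\mathfrak b_{\ddim M}$ by definition. Otherwise $M$ has the stated form, and $\Tr(M)=I(0,lp+k)\setminus I(k+1,lp-1)$.

Every $2\times2$ matrix $S$ satisfies
\begin{equation}\label{eq:trace}
\det(v,Sw)+\det(Sv,w)=\trace(S)\det(v,w),
\end{equation}
because both sides are alternating bilinear forms which agree on the standard basis. Lemma \ref{lem:interval} and \eqref{eq:shift} now give
\begin{align*}
[\Tr(M)]&=\det(v_{-1},v_{lp+k})-\det(v_k,v_{lp-1})\\
&=\det(v_{-1},T^lv_k)+\det(T^lv_{-1},v_k)\\
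&=\trace(T^l)\det(v_{-1},v_k)=\trace(T^l)\,G_{R_0^{(k)}}.
\end{align*}

Since $\langle\delta,S_i\rangle=-\langle S_i,\delta\rangle$, we have $\phi(\y^\delta)=\mu(\delta)^{-2}$. The matrix $S=\mu(\delta)\phi(T)$ thus has determinant $1$ by \eqref{eq:det}, and it has trace $X_\delta$ by Proposition \ref{prop:trace}. As $\ddim M=l\delta+\ddim R_0^{(k)}$, we conclude from \eqref{eq:cheb} that
\[
\theta_{\Tr}(M)=\trace(S^l)\,X_{R_0^{(k)}}=F_l(X_\delta)\,X_{R_0^{(k)}}=\mathfrak b_{\ddim M}.\qedhere
\]
\end{proof}

\begin{rmq}
The polynomial $\trace(T^l)$ is determined by $\trace T$ and $\det T$. So for $\ddim M=l\delta$, each number $\chi(\Tr_{\e}(M))$ is independent of the choice of $M$ and of its tube.
\end{rmq}

\begin{rmq}
The difference properties of all orders \cite[\S3]{Du3} follow as well. Suppose that $k+1\leq lp-1$, and put $U=R_0^{(k+1)}$ and $W=R_{k+1}^{(lp-k-2)}$. Then $[\Tr(M)]=G_M-\y^{\ddim U}G_W$ and $M/R_0^{(lp-1)}\simeq\tau U$. The relation $\langle S_i,\tau U\rangle=-\langle U,S_i\rangle$ gives $\mu(\ddim U+\ddim\tau U)\,\phi(\y^{\ddim U})=1$. Hence
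\[
F_l(X_\delta)\,X_{R_0^{(k)}}=X_{R_0^{(lp+k)}}-X_{R_{k+1}^{(lp-k-2)}}.
\]
In the remaining case $l=1$, $k=p-1$, we have $\Tr(M)=\Gr(M)$ and the last term is absent.
\end{rmq}

\subsection{The whole basis}
The passage from Theorem \ref{thm:main} to all of $\mathcal B(Q)$ follows the same lines as in \cite{Du3}.

\begin{theorem}[{\cite[Theorem 5.2]{Du3}}]\label{thm:basis}
The set $\mathcal B(Q)$ consists of the elements $\theta_{\Tr}(M\oplus R)$, where $M$ is zero or an indecomposable regular module, $R$ is a rigid object of $\CC_Q$, and $\Ext^1_{\CC_Q}(M,R)=0$.
\end{theorem}

\begin{proof}
The pairs with $M$ zero or rigid give exactly the cluster monomials, because $M\oplus R$ is then rigid.

Next let $M=R_0^{(lp+k)}$ with $l\geq1$ and $0\leq k<p$. Since $\ddim M\geq\delta$, we have $\Hom(P_i,M)\neq0$ for all $i$, so $R$ is a module. By (R1), every summand $Z$ of $R$ satisfies $\Ext^1(L,Z)=0$ for the submodules $L$ of $M$, and $\Ext^1(Z,L')=0$ for the quotients $L'$ of $M$. Taking $L$ and $L'$ of dimension vector $l\delta$ gives $\langle\delta,Z\rangle\geq0$ and $\langle Z,\delta\rangle\geq0$. Thus $\partial_Z=0$, and $R$ is regular. Taking $L=L'=R_0^{(k)}\simeq M/R_0^{(lp)}$ shows that $R_0^{(k)}\oplus R$ is rigid. By Theorem \ref{thm:main},
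\[
\theta_{\Tr}(M\oplus R)=F_l(X_\delta)\,X_{R_0^{(k)}\oplus R}\in\mathcal B(Q).
\]

Conversely, let $R$ be a rigid regular module and $l\geq1$. Choose $M$ of quasi-length $l$ in a homogeneous tube. That tube contains no summand of $R$, so $\Ext^1_{\CC_Q}(M,R)=0$. Theorem \ref{thm:main} gives $\theta_{\Tr}(M\oplus R)=F_l(X_\delta)X_R$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Type $\tilde{\mathbb A}_{1,1}$}
For the Kronecker quiver $1\rightrightarrows2$ all tubes are homogeneous, with $\trace T=1+y_2+y_1y_2$ and $\det T=y_1y_2$. For $M$ indecomposable of dimension vector $2\delta$ we get
\[
[\Tr(M)]=(\trace T)^2-2\det T=1+2y_2+y_2^2+2y_1y_2^2+y_1^2y_2^2.
\]
This is $G_M-y_1y_2$. The point removed from $\Gr(M)$ is the quasi-socle of $M$.

\subsection{Type $\tilde{\mathbb A}_{2,1}$}
Let $Q$ have arrows $1\to2$, $2\to3$ and $1\to3$. Its tube of rank $2$ has $\ddim R_0=(101)$ and $\ddim R_1=(010)$. Thus $g_0=1+y_3+y_1y_3$, $g_1=1+y_2$, $q_0=y_1y_3$ and $q_1=y_2$, and
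\[
T=\begin{pmatrix}-q_0&-q_0g_1\\ g_0&g_0g_1-q_1\end{pmatrix},\qquad
\trace T=1+y_3+y_2y_3+y_1y_2y_3.
\]
The four terms correspond to the four submodules of a homogeneous quasi-simple module. For $j=3$, the chain of Lemma \ref{lem:chain} begins with the dimension vectors
\[
(001),\ (011),\ (112),\ (122),\ (223).
\]
For a homogeneous tube it begins with $(001),\ (112),\ (223)$. The two chains meet after each full turn, as in the proof of Proposition \ref{prop:trace}.

\begin{thebibliography}{BFPTY}

\bibitem[BFPT]{BFPT} K. Baur, K. Fellner, M. J. Parsons and M. Tschabold, \emph{Growth behaviour of periodic tame friezes}, Rev. Mat. Iberoam. 35 (2019); arXiv:1603.02127.

\bibitem[BFPTY]{BFPTY} K. Baur, A. Felikson, D. Prasad, P. Tumarkin and E. Y\i ld\i r\i m, \emph{Growth of infinite frieze patterns of affine type}, arXiv:2603.21157.

\bibitem[BMRRT]{BMRRT} A. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

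\bibitem[CC]{CC} P. Caldero and F. Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006).

\bibitem[CK]{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[Ce]{Cer} G. Cerulli Irelli, \emph{Cluster algebras of type $A_2^{(1)}$}, Algebr. Represent. Theory 15 (2012).

\bibitem[CDE]{CDE} G. Cerulli Irelli, G. Dupont and F. Esposito, \emph{A homological interpretation of the transverse quiver Grassmannians}, arXiv:1005.1405.

\bibitem[CEFR]{CEFR} G. Cerulli Irelli, F. Esposito, H. Franzen and M. Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021); arXiv:1804.07736.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.

\bibitem[DXX]{DXX} M. Ding, J. Xiao and F. Xu, \emph{Integral bases of cluster algebras and representations of tame quivers}, Algebr. Represent. Theory 16 (2013); arXiv:0901.1937.

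\bibitem[Du1]{Du1} G. Dupont, \emph{Generic variables in acyclic cluster algebras and bases in affine cluster algebras}, arXiv:0811.2909.

\bibitem[Du2]{Du2} G. Dupont, \emph{Cluster multiplication in regular components via generalized Chebyshev polynomials}, arXiv:0801.3964.

\bibitem[Du3]{Du3} G. Dupont, \emph{Transverse quiver Grassmannians and bases in affine cluster algebras}, Algebra Number Theory 4 (2010), 599--624; arXiv:0910.5494.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem[FH]{FH} A. Fordy and A. Hone, \emph{Discrete integrable systems and Poisson algebras from cluster maps}, arXiv:1207.6072.

\bibitem[KS]{KS} B. Keller and S. Scherotzke, \emph{Linear recurrence relations for cluster variables of affine quivers}, Adv. Math. 228 (2011); arXiv:1004.0613.

\bibitem[LW]{LW} O. Lorscheid and T. Weist, \emph{Quiver Grassmannians of extended Dynkin type $D$. Part 2: Schubert decompositions and $F$-polynomials}, arXiv:1507.00395.

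\bibitem[Pa]{Pal} J. Pallister, \emph{Linear relations and integrability for cluster algebras from affine quivers}, arXiv:1909.10306.

\bibitem[PS]{PS} P.-G. Plamondon and S. Stella, \emph{On the growth of friezes via theta functions}, arXiv:2604.10365.

\bibitem[Ri]{Ri} C. M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[SZ]{SZ} P. Sherman and A. Zelevinsky, \emph{Positivity and canonical bases in rank 2 cluster algebras of finite and affine types}, Mosc. Math. J. 4 (2004).

\end{thebibliography}

\end{document}
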